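# A short proof of hyperbolic rigidity for higher rank lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Haettel's theorem that every isometric action of a higher rank lattice on a Gromov-hyperbolic space is elliptic or parabolic. The proof treats all local fields and all lattices, uniform or not, at once. Apart from the structure theory of algebraic groups, it uses only the ingredients of the textbook proof of property (T). The Burger–Monod theorem on quasimorphisms is not used, and follows as a corollary.

## 1. Introduction

For points of a pseudometric space, write $(p|q)_o=\frac12\big(d(o,p)+d(o,q)-d(p,q)\big)$. The space is *hyperbolic* if there is $\delta\ge0$ such that, for all $o,p,q,r$,
$$(p|q)_o\ \ge\ \min\{(p|r)_o,(r|q)_o\}-\delta. \tag{1}$$
It need not be proper, separable or geodesic.

**Theorem A** (Haettel [Ha]). *Let $G=\prod_i\mathbf G_i(k_i)$ be a finite product, where $k_i$ is a local field and $\mathbf G_i$ is a connected almost $k_i$-simple algebraic group of $k_i$-rank at least $2$. Let $\Gamma<G$ be a lattice acting by isometries on a hyperbolic space $X$. Then the action is elliptic or parabolic. That is, no element is loxodromic, and an orbit is either bounded or has exactly one limit point in $\partial X$.*

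### Previous proofs

Haettel induces the action to a coarse median $G$-space. For non-uniform lattices this needs Margulis's arithmeticity theorem and Shalom's integrability theorem. He then uses the Kleiner–Leeb description of asymptotic cones, Lyons–Sullivan discretization, and the Maher–Tiozzo theorem on positive drift. The remaining elementary actions are excluded by the theorem of Burger and Monod [BM1, BM2] that $\Gamma$ has no unbounded quasimorphism.

Bader, Caprace, Furman and Sisto [BCFS] gave a second approach for Lie groups. It also covers rank one factors, which we do not treat. It uses amenable actions, horofunction compactifications, coarse metric ergodicity of Poisson boundaries (transferred to $G/P$ by Lyons–Sullivan discretization), and the Bader–Furman Weyl group method. Actions fixing a boundary point are set aside there, so the full conclusion of Theorem A again needs the theorem on quasimorphisms.

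For uniform lattices in real Lie groups, Carrasco and Rodriguez Hertz [CRH] recently reproved the theorem on quasimorphisms, using thermodynamic formalism and Ratner's measure classification.

### What is new

We give a new proof of Theorem A that uses none of the tools just listed. The external results it needs are stated in Section 5. None of them concerns hyperbolic spaces or quasimorphisms.

The main new observation is Lemma 3, which holds for an action of $\Gamma$ on *any* metric space. For a suitable singular element $a\in G$, the distance travelled in $X$ along a random orbit segment $x,xa,\dots,xa^n$ is **deterministic up to an error that is bounded in probability**. This follows directly from a spectral gap, with no integrability assumption.

Two commuting conjugates of $a$ therefore trace out large rhombi in $X$. Rhombi in a hyperbolic space degenerate, and this produces a fixed point at infinity. The same concentration estimate then shows that a Busemann function at that point is bounded on the orbit.

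Several ideas are borrowed.

- Passing from $\Gamma$ to $G$ is as in [Ha].
- Lemma 2 combines Cornulier's Mautner argument for lengths [Co] with a majority construction like the one in [BCFS]. It is analogous to the Moore–Schmidt criterion for coboundaries [MS].
- Lemma 3 is in the spirit of Gromov–Milman concentration [GM] and Popa's spectral gap arguments [Po].
- Singular elements and their centralizers are also exploited in [Ma] and [CRH].
- The use of record times comes from Karlsson [Ka].

## 2. A criterion

Let $G$ be a locally compact second countable group and $\Gamma<G$ a lattice. Normalize the Haar measure $\mu$, which is bi-invariant, so that it induces a probability measure $\mathbb P$ on $\Omega=\Gamma\backslash G$. The group $G$ acts unitarily on $L^2(\Omega)$ by $(g\varphi)(x)=\varphi(xg)$.

For $c\in G$ put
$$U(c)=\{u\in G:\ c^{-n}uc^{n}\to e\text{ as }n\to+\infty\}.$$
Call $c$ *full* if there is $N$ such that every element of $G$ is a product of $N$ elements of $U(c)\cup U(c^{-1})$.

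A full element acts ergodically on $\Omega$, by Mautner's argument. Indeed, if $c\varphi=\varphi$ and $u\in U(c^{\pm1})$, then $\|u\varphi-\varphi\|=\|c^{\mp n}uc^{\pm n}\varphi-\varphi\|\to0$. So $\varphi$ is $G$-invariant, hence constant.

**Theorem B.** *Suppose that $G$ contains commuting conjugate elements $a,b$ with the following properties.*

**(H1)** *The elements $a$, $ab$ and $a^{-1}b$ are full.*

**(H2)** *There are a set $Q\subset G$ and a constant $\kappa$ such that $\bigcup_{n\ge0}a^{-n}Qa^n$ is relatively compact and*
$$\|\varphi-\mathbb E\varphi\|\le\kappa\sup_{h\in Q}\|h\varphi-\varphi\|\qquad\text{for all }\varphi\in L^2(\Omega).$$

*Then for every left-invariant hyperbolic pseudometric $d$ on $\Gamma$ there is $C$ such that*
$$d(p,q)\le\max\{d(p,r),d(r,q)\}+C\qquad\text{for all }p,q,r\in\Gamma. \tag{2}$$

We prove this in Sections 3 and 4, and deduce Theorem A in Section 5.

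## 3. Invariant pseudometrics on the lattice

In this section $d$ is any left-invariant pseudometric on $\Gamma$. Hyperbolicity is not used.

We regard left $\Gamma$-invariant Borel functions on $G$ as random variables on $\Omega$. A family $(Y_i)$ of these is *tight* if $\sup_i\mathbb P(|Y_i|>R)\to0$ as $R\to\infty$. We write $O_{\mathbb P}(1)$ for a term that forms a tight family as the indices in the formula vary.

Tightness is preserved by finite sums, maxima and minima. It is also preserved on replacing $Y_i(x)$ by $Y_i(xg_i)$, for arbitrary $g_i\in G$. We will use Fatou's lemma in the form
$$\mathbb P\big(\liminf_jY_j>R\big)\le\liminf_j\mathbb P(Y_j>R). \tag{3}$$

Fix a Borel map $f:G\to\Gamma$ with $f(\gamma x)=\gamma f(x)$. This amounts to choosing a Borel fundamental domain $F=f^{-1}(e)$, and $\mu(F)=1$. For $g\in G$ define the random variable
$$D_g(x)=d\big(f(x),f(xg)\big).$$
Then $D_{gh}(x)\le D_g(x)+D_h(xg)$ and $D_{g^{-1}}(x)=D_g(xg^{-1})$.

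**Lemma 1.** *For compact $K\subset G$, the family $(D_g)_{g\in K}$ is tight. Moreover, $\mathbb P(D_g\ne0)\to0$ as $g\to e$.*

*Proof.* Given $\varepsilon>0$, take a compact $F_0\subset F$ with $\mu(F\setminus F_0)<\varepsilon$. For $g\in K$,
$$\mathbb P(D_g>R)\le\varepsilon+\mu\{y\in F_0K:\ d(e,f(y))>R\}.$$
The last term tends to $0$ as $R\to\infty$, since $\mu(F_0K)<\infty$. Also, $\mathbb P(D_g\neq0)\le\mu(Fg\setminus F)$, which tends to $0$ as $g\to e$ by continuity of translations in $L^1(G)$. ∎

**Lemma 2 (tight implies bounded).** *If $c$ is full and $(D_{c^n})_{n\ge0}$ has a tight subsequence, then $d$ is bounded.*

*Proof.* For $u\in U(c)$, the triangle inequality along $x,\ xc^n,\ xuc^n,\ xu$ gives
$$D_u(x)\le D_{c^n}(x)+D_{c^{-n}uc^n}(xc^n)+D_{c^n}(xu).$$
By Lemma 1, the middle term vanishes with probability tending to $1$. The same argument applies to $c^{-1}$, and $D_{c^{-n}}$ has the same law as $D_{c^n}$. Writing $g$ as a product of $N$ elements of $U(c)\cup U(c^{-1})$, we get
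$$\mathbb P(D_g>2NR)\le2N\liminf_{n\to\infty}\mathbb P(D_{c^n}>R)\qquad(g\in G,\ R\ge0). \tag{4}$$
This holds for every choice of $f$. We use it twice.

First, (4) shows that the whole family $(D_g)_{g\in G}$ is tight. Choose $R$ with $\mathbb P(D_g\le R)\ge2/3$ for all $g$. For $p\in\Gamma$, consider the functions
$$x\longmapsto\frac1M\,\#\{0\le n<M:\ d(p,f(xc^n))\le R\}.$$
Since $\Gamma$ is countable, there is a sequence $M\to\infty$ along which they converge weak-$*$ in $L^\infty(G)$ for every $p$. The limits $\theta_p$ satisfy $\int_F\theta_e\,d\mu\ge2/3$ and, almost everywhere,
$$\theta_{\gamma p}(\gamma x)=\theta_p(x),\qquad\theta_p(xc)=\theta_p(x),\qquad\theta_p+\theta_q\le1\ \text{ if }d(p,q)>2R.$$

Put $Z(x)=\{p\in\Gamma:\theta_p(x)>1/2\}$. For almost every $x$, this set has diameter at most $2R$, and $Z(\gamma x)=\gamma Z(x)$ and $Z(xc)=Z(x)$. It is nonempty with positive probability, hence almost surely, because $c$ is ergodic.

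For $x\in F$, let $f'(x)$ be the first element of $Z(x)$ in a fixed enumeration of $\Gamma$, or $e$ if $Z(x)$ is empty. Extend $f'$ equivariantly to $G$. Then $f'(x)\in Z(x)$ almost everywhere, so $d(f'(x),f'(xc^n))\le2R$ almost surely, for every $n$.

Now apply (4) to $f'$. For every $g\in G$ we get $d(f'(x),f'(xg))\le4NR$ almost surely. By Fubini's theorem, $d(f'(x),f'(y))\le4NR$ for almost every $(x,y)\in G^2$. Every fibre of $f'$ has measure $1$, so $d\le4NR$. ∎

**Lemma 3 (concentration).** *Assume (H2), and let $m(n)$ be a median of the random variable $D_{a^n}$. Then*
$$D_{a^n}=m(n)+O_{\mathbb P}(1)\qquad(n\ge0).$$

*Proof.* For $h\in Q$ and $n\ge0$, the triangle inequality gives
$$\Delta_{n,h}(x):=|D_{a^n}(xh)-D_{a^n}(x)|\le D_h(x)+D_{a^{-n}ha^n}(xa^n).$$
By (H2) and Lemma 1, the family $(\Delta_{n,h})$ is tight.

For $R>0$, let $\varphi=\min\{1,(D_{a^n}-m(n))_+/R\}$. Since $\mathbb P(\varphi=0)\ge1/2$,
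$$\|\varphi-\mathbb E\varphi\|^2=\tfrac12\iint|\varphi(x)-\varphi(y)|^2\,d\mathbb P(x)\,d\mathbb P(y)\ \ge\ \tfrac12\,\mathbb P(\varphi=1).$$
So (H2) gives
$$\mathbb P\big(D_{a^n}\ge m(n)+R\big)\le2\kappa^2\sup_{h\in Q}\mathbb E\big[\min\{1,\Delta_{n,h}/R\}^2\big].$$
By tightness, the right side tends to $0$ as $R\to\infty$, uniformly in $n$. The lower tail is bounded in the same way, using $(m(n)-D_{a^n})_+$. ∎

## 4. Proof of Theorem B

We may assume that $d$ is unbounded and, after rescaling, that (1) holds with $\delta=1$.

Recall the definition of the boundary of $(\Gamma,d)$. A sequence $(y_j)$ *converges at infinity* if $(y_i|y_j)_o\to\infty$ as $i,j\to\infty$. Two such sequences $(y_j)$, $(z_j)$ have the same limit if $(y_i|z_j)_o\to\infty$. Neither condition depends on $o$. By (1),
$$(y_i|z_j)_o\ge\min\{(y_i|y_l)_o,(y_l|z_l)_o,(z_l|z_j)_o\}-2.$$
So the limits agree if and only if the sequence $(y_l|z_l)_o$ is unbounded. In particular, they agree if $\liminf_l d(y_l,z_l)<\infty$.

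Write $b=waw^{-1}$. Then $|D_{b^n}(x)-D_{a^n}(xw)|\le D_w(x)+D_w(xb^n)$. Lemma 3 therefore gives
$$D_{s^n}=m(n)+O_{\mathbb P}(1)\qquad\text{for }s\in\{a,a^{-1},b\}, \tag{5}$$
with the same function $m$ in all three cases.

### Step 1. Convergence at infinity

By (5) and Lemma 2, $m$ is unbounded. Call $l$ a *record* if $m(l)\ge m(n)$ for all $0\le n\le l$. There are records with $m(l)$ arbitrarily large. For records $n<l$ and $s\in\{a,a^{-1},b\}$, (5) gives
$$2\big(f(xs^n)\,\big|\,f(xs^l)\big)_{f(x)}=m(n)+m(l)-m(l-n)+O_{\mathbb P}(1)\ \ge\ m(n)+O_{\mathbb P}(1).$$
Choose records $n_1<n_2<\cdots$ with $m(n_j)$ growing so fast that, for each of the three elements $s$, the points $y_j=f(xs^{n_j})$ satisfy
$$\mathbb P\big((y_j|y_{j+1})_{f(x)}<j\big)\le2^{-j}.$$
By Borel–Cantelli, almost surely $(y_j|y_{j+1})_{f(x)}\ge j$ for all large $j$. Induction on $j-i$, using (1), then gives $(y_i|y_j)_{f(x)}\ge i-1$ for all large $i$ and all $j>i$. Thus the boundary point
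$$\xi_s(x)=\lim_jf(xs^{n_j})$$
exists for almost every $x$, and $\xi_s(\gamma x)=\gamma\xi_s(x)$. A relation such as $\xi_s(x)=\xi_{s'}(y)$ is a Borel condition on $(x,y)$, which is all the measurability we need.

Suppose that $h\in U(s)$ or that $h$ commutes with $s$. By Lemma 1, the distances
$$d\big(f(xs^n),f(xhs^n)\big)=D_{s^{-n}hs^n}(xs^n)$$
are tight. By (3), their lower limit along $(n_j)$ is almost surely finite. So for each such $h$,
$$\xi_s(xh)=\xi_s(x)\quad\text{for almost every }x. \tag{6}$$

### Step 2. A fixed point at infinity

Let $s\in\{a,a^{-1}\}$. By (6), the event $\{\xi_s=\xi_b\}$ is $a$-invariant. Since $a$ is ergodic, it has probability $0$ or $1$. Consider the points
$$o=f(x),\qquad p=f(xs^n),\qquad r=f(xs^nb^n),\qquad q=f(xb^n).$$
Since $s$ and $b$ commute, (5) shows that all four sides $op$, $pr$, $rq$, $qo$ have length $m(n)+O_{\mathbb P}(1)$. Hence both $(p|r)_o$ and $(r|q)_o$ equal $\frac12d(o,r)+O_{\mathbb P}(1)$. By (1),
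$$D_{(sb)^n}(x)=d(o,r)\le2(p|q)_o+O_{\mathbb P}(1).$$

Suppose that $\xi_s\ne\xi_b$ almost surely. Then $(p|q)_o$ is almost surely bounded along $n=n_j$, so $(D_{(sb)^{n_j}})_j$ is tight. Since $sb$ is full, Lemma 2 implies that $d$ is bounded, a contradiction. Therefore
$$\xi_a=\xi_b=\xi_{a^{-1}}\quad\text{almost everywhere.}$$

By (6), this common map is invariant under both $U(a)$ and $U(a^{-1})$, and these generate $G$. By Fubini's theorem, it is almost everywhere equal to a single boundary point $\xi$. By equivariance, $\Gamma$ fixes $\xi$.

### Step 3. The Busemann function is bounded

For $p,q\in\Gamma$ put
$$B(p,q)=\sup_{z_i\to\xi}\ \limsup_i\big(d(p,z_i)-d(q,z_i)\big),$$
where the supremum is over all sequences converging to $\xi$. This function is finite and $\Gamma$-invariant, vanishes on the diagonal, and satisfies the triangle inequality. So
$$d'(p,q)=\max\{B(p,q),B(q,p)\}$$
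is a left-invariant pseudometric on $\Gamma$.

Any one sequence $y_j\to\xi$ computes $B$ up to a bounded error:
$$B(p,q)\le\liminf_j\big(d(p,y_j)-d(q,y_j)\big)+2. \tag{7}$$
Indeed, if also $z_i\to\xi$, then $(z_i|y_j)_p>d(p,q)\ge(q|z_i)_p$ for large $i,j$. So (1) gives $(q|y_j)_p\ge(q|z_i)_p-1$. Now (7) follows from the identity $d(p,z)-d(q,z)=2(q|z)_p-d(p,q)$.

Let $s\in\{a,a^{-1}\}$ and $y_j=f(xs^{n_j})$. By Step 2, $y_j\to\xi$ almost surely. For $0\le n\le n_j$, (5) gives
$$d(f(xs^n),y_j)-d(f(x),y_j)=m(n_j-n)-m(n_j)+O_{\mathbb P}(1)\ \le\ O_{\mathbb P}(1),$$
because $n_j$ is a record. This bound is uniform in $n$ and $j$. By (7) and (3),
$$B\big(f(xs^n),f(x)\big)\le O_{\mathbb P}(1).$$

For $s=a$ this bounds $B(f(xa^n),f(x))$. For $s=a^{-1}$, after replacing $x$ by $xa^n$, it bounds $B(f(x),f(xa^n))$. So the variables $d'(f(x),f(xa^n))$ are tight. Lemma 2, applied to $d'$, shows that $d'\le C'$ for some constant $C'$.

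Finally, (1) with base point $r$ can be rewritten as
$$d(p,q)+d(r,z)\le\max\{d(p,r)+d(q,z),\ d(q,r)+d(p,z)\}+2.$$
Subtract $d(r,z)$ and let $z\to\xi$. This gives (2) with $C=C'+2$. ∎

## 5. Higher rank groups

### The results we quote

Let $k$ be a local field and $\mathbf G$ a connected almost $k$-simple group of $k$-rank at least $2$. In Facts 2–5, $\mathbf G$ is simply connected.

**Fact 1.** On $k$-points, the simply connected covering of $\mathbf G$ has finite kernel, closed normal image and abelian cokernel [Ma, §§I.1.5, I.2.3]. A lattice in a finite product of groups $\mathbf G(k)$ has property (T), and hence finite abelianization [BHV, §§1.3, 1.6, 1.7].

**Fact 2.** Let $c=\lambda(t)$, where $\lambda$ is a nontrivial $k$-cocharacter of $\mathbf G$ and $|t|>1$. Then $U(c)$ and $U(c^{-1})$ are the $k$-points of the unipotent radicals of two opposite proper parabolic $k$-subgroups. They generate $\mathbf G(k)$ [Ma, §§I.1.5, I.2.3].

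**Fact 3.** Let $\mathbf T$ be a maximal $k$-split torus. Its Weyl group has representatives in $\mathbf G(k)$ and fixes no nontrivial cocharacter of $\mathbf T$ [Bo, §21]. There is a compact set $K$ with $\mathbf G(k)=K\,\mathbf T(k)\,K$ (Cartan decomposition, [Ma, §I.2.2]).

**Fact 4.** In a unitary representation of $\mathbf G(k)$, a vector fixed by an unbounded subgroup is fixed by $\mathbf G(k)$ [HM].

**Fact 5.** There is a $k$-homomorphism $\mathbf H\to\mathbf G$ with finite kernel, where $\mathbf H$ is $\mathrm{SL}_3$ or $\mathrm{Sp}_4$ [Ma, I.1.6.2]. Let $L=\mathrm{SL}_2(k)\ltimes V<\mathbf H(k)$ consist of the matrices
$$\begin{pmatrix}A&v\\0&1\end{pmatrix},\qquad\text{respectively}\qquad\begin{pmatrix}A&0\\0&{}^tA^{-1}\end{pmatrix}\begin{pmatrix}I&v\\0&I\end{pmatrix},$$
with $A\in\mathrm{SL}_2(k)$ and $v\in V$. Here $V$ is $k^2$, respectively the space of symmetric $2\times2$ matrices. The pair $(L,V)$ has relative property (T). That is, there are a compact $Q\subset L$ and $\varepsilon>0$ such that every unitary representation of $L$ with no nonzero $V$-fixed vector satisfies
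$$\sup_{h\in Q}\|h\varphi-\varphi\|\ge\varepsilon\|\varphi\|\quad\text{for all }\varphi.$$
See [BHV, §§1.4, 1.5], and also [BN] for characteristic $2$.

### Checking the criterion

**Proposition 4.** *If the groups $\mathbf G_i$ in Theorem A are simply connected, then $G$ and $\Gamma$ satisfy the hypotheses of Theorem B.*

*Proof.* First consider a single factor $\mathbf G(k)$. Fix $t\in k$ with $|t|>1$. Let $a,b$ be the images in $\mathbf G(k)$ of the following commuting, conjugate elements of $\mathbf H(k)$:

| $\mathbf H$ | $a$ | $b$ |
|---|---|---|
| $\mathrm{SL}_3$ | $\mathrm{diag}(t,t,t^{-2})$ | $\mathrm{diag}(t,t^{-2},t)$ |
| $\mathrm{Sp}_4$ | $\mathrm{diag}(t,t,t^{-1},t^{-1})$ | $\mathrm{diag}(t,t^{-1},t^{-1},t)$ |

*Fullness.* Each $c\in\{a,ab,a^{-1}b\}$ has the form $\lambda(t)$ of Fact 2. Let $\ell$ be the word length on $\mathbf G(k)$ for the generating set $U(c)\cup U(c^{-1})$. Its balls are $\sigma$-compact, so by Baire's theorem one of them has nonempty interior. Thus $\ell$ is bounded on compact sets.

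Choose $\mathbf T$ containing the image of $\lambda$, and a set $W\subset\mathbf G(k)$ of representatives of its Weyl group. Each $\tau\in\mathbf T(k)$ commutes with $c$, so conjugation by $\tau$ preserves $\ell$. By Fact 3, $\prod_{w\in W}w\tau w^{-1}=e$. Hence
$$\tau^{|W|}=\prod_{w\in W}(\tau w\tau^{-1})w^{-1},\qquad\text{so}\qquad\ell(\tau^{|W|})\le2\sum_{w\in W}\ell(w).$$
The $|W|$-th powers are cocompact in $\mathbf T(k)$. By the Cartan decomposition, $\ell$ is bounded. So $c$ is full.

*Spectral gap.* Take $Q$ and $\varepsilon$ from Fact 5, and identify $Q$ with its image in $\mathbf G(k)$. The map $h\mapsto a^{-n}ha^n$ fixes $A$ and multiplies $v$ by $t^{-3n}$ or $t^{-2n}$. So $\bigcup_{n\ge0}a^{-n}Qa^n$ is relatively compact.

The map $\mathbf H(k)\to\mathbf G(k)$ is proper, so the image of $V$ is unbounded. In any unitary representation of $\mathbf G(k)$, let $\Pi$ be the orthogonal projection onto the invariant vectors. By Fact 4, $\ker\Pi$ has no nonzero $V$-fixed vector. Therefore
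$$\|\varphi-\Pi\varphi\|\le\varepsilon^{-1}\sup_{h\in Q}\|h\varphi-\varphi\|.$$

*Products.* Make these choices in each factor, and put $a=(a_i)$, $b=(b_i)$ and $Q=\bigcup_iQ_i$. Then (H1) holds, because $U(c)=\prod_iU(c_i)$. The projections $\Pi_i$ on $L^2(\Omega)$ commute, and their product is the projection onto the constants. Hence $\|\varphi-\mathbb E\varphi\|\le\sum_i\|\varphi-\Pi_i\varphi\|$, and (H2) holds with $\kappa=\sum_i\varepsilon_i^{-1}$. ∎

### Proof of Theorem A

Let $\pi:\widetilde G\to G$ be the product of the simply connected coverings. By Fact 1, $\Gamma_0=\Gamma\cap\pi(\widetilde G)$ has finite index in $\Gamma$. It is therefore a lattice in $G$, and so in the closed subgroup $\pi(\widetilde G)$. Thus $\widetilde\Gamma=\pi^{-1}(\Gamma_0)$ is a lattice in $\widetilde G$.

Fix $o\in X$. By Proposition 4, Theorem B applies to the pseudometric $d_X(\pi(p)o,\pi(q)o)$ on $\widetilde\Gamma$. So (2) holds on the orbit $\Gamma_0o$. Since $\Gamma o$ lies in a bounded neighbourhood of $\Gamma_0o$, it also holds on $\Gamma o$, with a larger constant $C$. Writing $|\gamma|=d_X(o,\gamma o)$, we obtain
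$$|\gamma\eta|\le\max\{|\gamma|,|\eta|\}+C\qquad(\gamma,\eta\in\Gamma).$$
It follows that $|\gamma^{2^n}|\le|\gamma|+nC$, so no element is loxodromic. It also follows that
$$2(\gamma o|\eta o)_o\ge\min\{|\gamma|,|\eta|\}-C.$$
Hence all sequences $(\gamma_no)$ with $|\gamma_n|\to\infty$ converge to one and the same point of $\partial X$. The orbit is therefore bounded or has exactly one limit point. ∎

**Corollary 5** (Burger–Monod). *For $\Gamma$ as in Theorem A, every quasimorphism $\phi:\Gamma\to\mathbb R$ is bounded.*

*Proof.* The left-invariant pseudometric $d(p,q)=\sup_{\gamma}|\phi(\gamma p)-\phi(\gamma q)|$ differs from $|\phi(p)-\phi(q)|$ by a bounded amount, so it is hyperbolic. By Theorem A, applied to its metric quotient, $\lim_n\phi(\gamma^n)/n=0$ for every $\gamma$. A quasimorphism is at bounded distance from its homogenization, so $\phi$ is bounded. ∎

## References

[BCFS] U. Bader, P.-E. Caprace, A. Furman, A. Sisto, *Hyperbolic actions of higher-rank lattices come from rank-one factors*, arXiv:2206.06431.

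[BHV] B. Bekka, P. de la Harpe, A. Valette, *Kazhdan's Property (T)*, Cambridge University Press, 2008.

[BN] B. Bekka, M. Neuhauser, *On Kazhdan's property (T) for $\mathrm{Sp}_2(k)$*, J. Lie Theory 12 (2002), 31–39.

[Bo] A. Borel, *Linear Algebraic Groups*, 2nd ed., Springer, 1991.

[BM1] M. Burger, N. Monod, *Bounded cohomology of lattices in higher rank Lie groups*, J. Eur. Math. Soc. 1 (1999), 199–235.

[BM2] M. Burger, N. Monod, *Continuous bounded cohomology and applications to rigidity theory*, Geom. Funct. Anal. 12 (2002), 219–280.

[CRH] P. D. Carrasco, F. Rodriguez Hertz, *Thermodynamic formalism for quasimorphisms: lattices in higher rank semisimple Lie groups*, arXiv:2603.28535.

[Co] Y. de Cornulier, *On lengths on semisimple groups*, J. Topol. Anal. 1 (2009), 113–121.

[GM] M. Gromov, V. D. Milman, *A topological application of the isoperimetric inequality*, Amer. J. Math. 105 (1983), 843–854.

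[Ha] T. Haettel, *Hyperbolic rigidity of higher rank lattices*, with an appendix by V. Guirardel and C. Horbez, Ann. Sci. Éc. Norm. Supér. 53 (2020), 439–468; arXiv:1607.02004.

[HM] R. Howe, C. C. Moore, *Asymptotic properties of unitary representations*, J. Funct. Anal. 32 (1979), 72–96.

[Ka] A. Karlsson, *Non-expanding maps and Busemann functions*, Ergodic Theory Dynam. Systems 21 (2001), 1447–1457.

[Ma] G. A. Margulis, *Discrete Subgroups of Semisimple Lie Groups*, Springer, 1991.

[MS] C. C. Moore, K. Schmidt, *Coboundaries and homomorphisms for non-singular actions and a problem of H. Helson*, Proc. London Math. Soc. 40 (1980), 443–475.

[Po] S. Popa, *On the superrigidity of malleable actions with spectral gap*, J. Amer. Math. Soc. 21 (2008), 981–1000.
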